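\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\law}{\overset{law}{=}}

\begin{document}
\title{Exactly scaling multifractal measures and processes with stationary
increments: the full range of log-infinitely divisible laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the log-infinitely divisible laws for which the cascade equation
$\{X(\lambda t)\}_t\law W_\lambda\{X(t)\}_t$ has a continuous solution with
stationary increments. We assume only that $E\ln W_\lambda=h\ln\lambda$ is
defined, possibly infinite. A solution exists if and only if $h>0$. It can be
taken to be a random measure if and only if $h>1$ or $W_\lambda=\lambda$. Thus
the normalization and non-degeneracy conditions of Multifractal Random Measures
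can be removed, and so can the weaker condition obeyed by critical and atomic
multiplicative chaos. If $W_\lambda$ has a finite moment of some positive order,
the solutions can be taken mixing. For each $q>0$, we also give a necessary and
sufficient condition for the existence of a measure, or of a process, with a
finite moment of order $q$.
\end{abstract}
\maketitle

\section{Introduction}

The strongest form of multifractality used in turbulence and finance says that,
below an integral scale, a change of time unit multiplies the whole signal by
one random factor. Taking the integral scale equal to $1$, it reads
\begin{equation}\label{casc}
\{X(\lambda t)\}_{0\le t\le1}\law W_\lambda\{X(t)\}_{0\le t\le1},
\qquad 0<\lambda\le1,
\end{equation}
with $W_\lambda$ independent of $X$. Successive changes of unit compose, so one
takes
\[
W_\lambda=\lambda\,e^{\Omega(\ln 1/\lambda)},
\]
where $\Omega$ is a real L\'evy process. We write
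\[
\psi(q)=\ln Ee^{q\Omega(1)}\in(-\infty,+\infty],\qquad
\zeta_q=q-\psi(q),\qquad h=1-E\Omega(1).
\]
Then $EW_\lambda^q=\lambda^{\zeta_q}$. Our only standing assumption is that $h$
is defined in $[-\infty,+\infty]$. It holds as soon as $\psi(q)$ is finite for
one $q\ne0$.

By a {\em solution} we mean a continuous process $X$ on $\mathbb R$ with
$X(0)=0$ and stationary increments, which satisfies (\ref{casc}) and is not
almost surely zero. A {\em measure solution} is a non-decreasing solution, that
is, the distribution function of a stationary random measure without atoms. A
solution {\em has a moment of order} $q>0$ if $E|X(t)|^q<\infty$ for all $t$. In
that case $\zeta_q$ is finite and the moments scale exactly:
\begin{equation}\label{mom}
E|X(t+l)-X(t)|^p=K_p\,l^{\zeta_p},\qquad 0<K_p<\infty,\quad 0<p\le q,\quad l\le1.
\end{equation}

Muzy and Bacry \cite{MB,BM} constructed a measure solution, the Multifractal
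Random Measure (MRM), when $\psi(1)=0$ and $\psi'(1)<1$. Barral and Jin
\cite{BJ} found the sharp conditions for this construction. The MRM is
non-degenerate and has a moment of order $q\ge1$ exactly when
\[
(C_q)\qquad q\ge1,\quad \zeta_1=1,\quad\mbox{and}\quad
\begin{cases}\psi'(1^-)<1&\mbox{if }q=1,\\ \zeta_q>1&\mbox{if }q>1.\end{cases}
\]
A fractional Brownian motion (fBm) run in the time of an MRM gives a signed
solution, the Multifractal Random Walk (MRW). Later, the log-normal construction
was extended to the critical point $\psi'(1)=1$ \cite{DRSV,BKNSW}, and stable
subordination gave purely atomic measures satisfying (\ref{casc}) \cite{BJRV}.

In all these constructions, and in all others that we know, the spectrum reaches
the value one: $\zeta_p=1$ for some $p>0$, with $p\le1$ in the case of measures.
For measures this is the condition under which the fixed point equation of a
discrete cascade can be solved \cite{DL}, so it may look unavoidable. We show
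that it is not. Let us set
\[
(D_q)\qquad \zeta_p<1\quad\mbox{for all }0<p\le\min(q,1).
\]

\begin{theorem}[measures]\label{T1}
Exclude the case $\Omega\equiv0$, which is solved by Lebesgue measure.

(a) A measure solution exists if and only if $h>1$.

(b) A measure solution with a moment of order $q$ exists if and only if either
$(C_q)$ holds, or $q<1$, $\zeta_q>q$ and $(D_q)$ holds.
\end{theorem}

\begin{theorem}[processes]\label{T2}
(a) A solution exists if and only if $h>0$.

(b) A solution with a moment of order $q$ exists if and only if either $(C_q)$
holds, or $\zeta_q>0$ and $(D_q)$ holds.
\end{theorem}

\begin{theorem}[mixing]\label{T3}
If $\psi(p)<\infty$ for some $p>0$, the solutions in Theorems \ref{T1}(a) and
\ref{T2}(a) can be chosen with mixing increments and with a moment of some
positive order.
\end{theorem}

Section II proves that the conditions are necessary. Section III constructs
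mixing measures by making a recurrent path read an atomic cascade. Section IV
gives a second construction, which needs no moment of $W_\lambda$ and reaches
the optimal moments. Section V completes the proofs and treats examples. Related
work is discussed in section VI and open questions in section VII. Two technical
lemmas are proved in the appendices.

\section{From the cascade equation to constraints on the scaling law}

\subsection{Preliminaries}

The function $\zeta$ is concave and upper semicontinuous, with $\zeta_0=0$ and
$\zeta_q\le hq$ for $q\ne0$. If $\Omega$ is not deterministic, $\zeta$ is
strictly concave where it is finite, and the last inequality is strict when $h$
is finite.

We shall use the following facts about MRM \cite{BM,BJ}. Let $\psi(1)=0$,
$\psi'(1^-)<1$ and $T>0$. There is a stationary random measure without atoms,
whose mean is Lebesgue measure, which satisfies (\ref{casc}) for $0\le t\le T$,
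and whose restrictions to sets at distance greater than $T$ are independent. It
has a moment of order $q>1$ if and only if $\zeta_q>1$. In particular $(C_q)$ is
sufficient in Theorems \ref{T1} and \ref{T2}.

\subsection{A cascade along one branch}

An arbitrary solution $X$ need not come from a cascade, but it can be
represented as one along a single branch of the dyadic tree. For $e\in\{0,1\}$
let $\mathcal Z_ef(t)=f((e+t)/2)-f(e/2)$, $0\le t\le1$. Then
$\mathcal Z_eX\law W_{1/2}X$.

Start from $X_0=X$. At step $k$, toss a new fair coin $e_k$, and draw
$(V_k,X_k)$ from the conditional law of $(W_{1/2},X)$ given that the product
$W_{1/2}X$ equals $\mathcal Z_{e_k}X_{k-1}$. By induction,
$V_1,\dots,V_k,X_k$ are independent, with $V_j\law W_{1/2}$ and $X_k\law X$. The
increment of $X$ over the dyadic interval with digits $e_1\dots e_k$ is
\begin{equation}\label{branch}
\Delta_k=\Pi_kX_k(1),\qquad \Pi_k=V_1\cdots V_k .
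\end{equation}
If $\tau$ is a stopping time of the sequence $(V_k)$ then, given $\tau<\infty$,
$X_\tau$ is a copy of $X$ independent of $(\tau,\Pi_\tau)$. If the path $X$ is
monotone on $[0,1]$ then, given $X$, the sequence $2^k|\Delta_k|$ is a
non-negative martingale in the filtration of the whole construction.

Since $X$ is not zero, we can fix $\epsilon>0$ such that
$c=P(|X(1)|\ge\epsilon)>0$. We set
\[
\tau_n=\min\{k\ge n:\Pi_k\ge1\}.
\]
Recall that a random walk whose step has its mean in $[0,+\infty]$ is
non-negative infinitely often, and is unbounded above unless its steps are zero.

\subsection{Constraints on $h$}

Suppose $h\le0$. Then every $\tau_n$ is finite, and (\ref{branch}) gives
$P(|\Delta_{\tau_n}|\ge\epsilon)\ge c$ for all $n$. This contradicts the uniform
continuity of $X$ on $[0,1]$. Hence $h>0$.

Suppose that $X$ is a measure solution, $h\le1$ and $\Omega\not\equiv0$. Then
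$2^k\Pi_k$ is unbounded. Stopping when it first exceeds $K$, we get
$P(\sup_k2^k\Delta_k\ge K\epsilon)\ge c$ for all $K$. But a non-negative
martingale is almost surely bounded. Hence $h>1$. This argument also applies to
measures with atoms.

\subsection{Constraints on the moments}

Let $X$ have a moment of order $q$. Denote by $\Delta_{n,i}$ its increments over
the $2^n$ dyadic intervals of generation $n$ in $[0,1]$. Put
$d_n=\max_i|\Delta_{n,i}|$ and $S_n(p)=\sum_i|\Delta_{n,i}|^p$. Then $d_n\to0$
and, by (\ref{mom}),
\[
ES_n(p)=K_p\,2^{n(1-\zeta_p)},\qquad p\le q.
\]

(i) {\em One has $\zeta_q>0$.} The martingale $e^{q\Omega(s)-s\psi(q)}$ is
uniformly integrable on $0\le s\le\ln2$. By (\ref{casc}), so is the family
$|X(t)|^q$, $1/2\le t\le1$. Writing $X(l)=X(l+1/2)-[X(l+1/2)-X(l)]$, we see that
the family $|X(l)|^q$, $l\le1/2$, is uniformly integrable too. It tends to zero
with $l$, so $l^{\zeta_q}\to0$.

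(ii) {\em One has $\zeta_p<1$ if $p\le q$ and $p<1$.} Otherwise Fatou's lemma
gives $\liminf S_n(p)<\infty$. Then $|X(1)|\le d_n^{1-p}S_n(p)$ forces $X(1)=0$.

(iii) {\em If $q\ge1$, either $\zeta_1<1$ or $(C_q)$ holds.} Since
$|X(1)|\le S_n(1)$, we have $\zeta_1\le1$. Suppose $\zeta_1=1$. Then
$S_n(1)=|X(1)|$ for all $n$, so each path is monotone on $[0,1]$. If $q>1$, then
$S_n(q)\le d_n^{q-1}|X(1)|\le|X(1)|^q$. By dominated convergence $ES_n(q)\to0$,
that is, $\zeta_q>1$.

If $q=1$, let $\hat P$ be the law under which the $V_k$ are independent, with
their distribution weighted by $2V_k$. Eq.~(\ref{branch}) and optional stopping
give
\begin{align*}
\hat P(\tau_n<\infty)\,E\big[|X(1)|;\,|X(1)|\ge\epsilon\big]
&=E\big[2^{\tau_n}|\Delta_{\tau_n}|;\ \tau_n<\infty,\ |X_{\tau_n}(1)|\ge\epsilon\big]\\
&\le E\big[|X(1)|;\ d_n\ge\epsilon\big]\longrightarrow0 .
\end{align*}
So the mean of $\ln V_1$ under $\hat P$ is negative. This mean is
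$(\psi'(1^-)-1)\ln2$, which proves $(C_1)$.

(iv) {\em Measure solutions.} If $q\ge1$, additivity gives $\zeta_1=1$, hence
$(C_q)$. If $q<1$, concavity gives $X(1)^q\ge2^{n(q-1)}S_n(q)$, hence
$\zeta_q\ge q$. Equality forces the increments of each generation to be equal.
Then $X(t)=tX(1)$, so $\zeta_p=p$ on $[0,q]$ and $\Omega\equiv0$.

This proves all the ``only if'' statements.

\section{Mixing multifractal random measures}

A cascade with too much intermittency degenerates because its $1/l$ cells of
size $l$ sample too many independent weights. We reduce this number to $l^{-H}$
by letting a rough path of index $H$ visit the same weights many times.

\subsection{Definition}

The path must never leave the integral scale of the cascade that it reads, so it
cannot be an fBm. The following lemma is proved in Appendix A.

\begin{lemma}\label{L1}
For each $H\in(0,1)$ there is an $H$-self-similar process $B$ with stationary
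mixing increments, with $B(0)=0$ and $B(1)\ne0$ almost surely, such that:

(a) $|B(t)-B(t')|\le\rho|t-t'|^H$ for a deterministic constant $\rho$;

(b) there are measures $L(y,dt)$ without atoms (the local times of $B$) such that
$\iint g(t,y)L(y,dt)\,dy=\int g(t,B(t))\,dt$ for all Borel $g\ge0$.
\end{lemma}

By (a), we may take $L(y,[0,1])=0$ for $|y|>\rho$.

Assume that $h>1$ and that $\psi(p)<\infty$ for some $p>0$. Then $\psi(0^+)=0$
and $\psi'(0^+)=1-h<0$. So every small $\beta\in(0,1)$ satisfies
\begin{equation}\label{beta}
H:=-\frac{\psi(\beta)}{1-\beta}\in(0,1),\qquad \psi'(\beta)<H .
\end{equation}
Fix such a $\beta$ and consider the L\'evy process
\[
\tilde\Omega(s)=\beta\,\Omega(s/H)+(1-\beta)s .
\]
Its exponent is $\tilde\psi(p)=\psi(\beta p)/H+(1-\beta)p$. By (\ref{beta}),
$\tilde\psi(1)=0$ and $\tilde\psi'(1)<1$. Let $Q$ be the associated MRM, with
integral scale $2\rho$. Given $Q$, let $A$ be the positive $\beta$-stable random
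measure with control $Q$:
\begin{equation}\label{stable}
E\big[e^{-\int g\,dA}\,\big|\,Q\big]=e^{-\int g^\beta dQ},\qquad g\ge0 .
\end{equation}
With $B$ independent of $(Q,A)$, we define
\begin{equation}\label{defM}
M(dt)=\int L(y,dt)\,A(dy).
\end{equation}

\subsection{Existence and moments}

The mean of $Q$ is Lebesgue measure. Hence $A$ gives no mass to a Lebesgue null
set that depends only on $B$, and $M$ does not depend on the version of $L$.

By (\ref{stable}), $M([0,1])$ has the law of $Y^{1/\beta}$ times an independent
positive $\beta$-stable variable, where $Y=\int L(y,[0,1])^\beta Q(dy)$. Since
$\int L(y,[0,1])\,dy=1$, H\"older's inequality gives
\[
0<EY\le(2\rho)^{1-\beta}.
\]
Thus $0<EM([0,1])^q<\infty$ for $0<q<\beta$. The measure $M$ has no atoms
because no $L(y,\cdot)$ has any.

\subsection{Exact scaling}

The cascade equation for $Q$, its stationarity and Eq.~(\ref{stable}) show that,
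on $[-\rho,\rho]$ and for $s\ge0$,
\begin{equation}\label{scalA}
A(e^{-s}\,\cdot)\law\big(e^{-s+\tilde\Omega(s)}\big)^{1/\beta}A
=e^{-s+\Omega(s/H)}A .
\end{equation}
The process $\lambda^{-H}B(\lambda\,\cdot)$ is a copy of $B$. Its local times
$L_\lambda$ satisfy $L(\lambda^Hy,\lambda I)=\lambda^{1-H}L_\lambda(y,I)$. We
apply (\ref{scalA}) with $e^{-s}=\lambda^H$ and get, jointly for
$I\subset[0,1]$,
\[
M(\lambda I)=\lambda^{1-H}\int_{-\rho}^{\rho}L_\lambda(y,I)\,A(\lambda^Hdy)
\law\lambda\,e^{\Omega(\ln1/\lambda)}M(I).
\]
This is Eq.~(\ref{casc}).

\subsection{Stationarity and mixing}\label{mix}

Let $\theta_u$ denote translation by $u$, acting on paths by
$\theta_uB=B(u+\cdot)-B(u)$. The measure $\theta_uM$ is given by (\ref{defM})
applied to the pair $(\theta_uB,\theta_{B(u)}A)$. This pair has the law of
$(B,A)$, so $M$ is stationary.

It is enough to check mixing of the pair on product functions. For bounded
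$f_1,f_2,g_1,g_2$,
\[
E\big[f_1(B)g_1(A)\,f_2(\theta_uB)g_2(\theta_{B(u)}A)\big]
=E\big[f_1(B)f_2(\theta_uB)\,\chi(B(u))\big],
\]
where $\chi(y)=E[g_1(A)g_2(\theta_yA)]$. The measure $A$ has a finite range of
dependence, so $\chi(y)\to Eg_1Eg_2$ as $|y|\to\infty$. Moreover
$|B(u)|\law u^H|B(1)|$ tends to infinity in probability, and $B$ is mixing. The
expectation therefore tends to $Ef_1Ef_2Eg_1Eg_2$. This proves Theorem \ref{T3}
for measures.

\subsection{The monofractal case}\label{mono}

Take $W_\lambda=\lambda^{1/\alpha}$ with $0<\alpha<1$. Then (\ref{beta}) holds
for every $\beta<\alpha$. The measure $Q$ is Lebesgue measure, so the scaling
relations hold on the whole line. Thus, for any $q<\alpha$, there is a
continuous, non-decreasing, non-zero, $1/\alpha$-self-similar process
$\Gamma_\alpha$ with stationary increments and a moment of order $q$. We use it
in section V.

\section{Cascades with feedback}

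In this section we prove the following result.

\begin{proposition}\label{P}
Assume $(D_1)$.

(a) If $h>1$, there is a measure solution.

(b) If $0<q<1$ and $\zeta_q>q$, there is a measure solution with a moment of
order $q$.

(c) If $q\ge1$ and $\zeta_q>0$, there is a solution with a moment of order $q$.
\end{proposition}

A window of the length of one cell meets only two cells. Hence (\ref{casc}) is
sensitive only to the law of two adjacent weights, whereas the total mass
depends on the arrangement of all of them. We build two arrangements with the
same pair law. One raises the mass and the other tends to lower it. Switching
between them keeps the mass away from zero and infinity.

\subsection{Two arrangements of the same weights}

In all three cases $h>0$. The following lemma is proved in Appendix B.

\begin{lemma}\label{L2}
If $(D_1)$ holds and $h>0$, there are integers $N,R\ge2$, with $R$ arbitrarily
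large, such that for $b=4NR+1$,
\[
P\big(R^{-1}\le W_{1/b}\le R^{-1/2}\big)\ge1/N .
\]
\end{lemma}

We can thus write the law $\mu$ of $W_{1/b}$ as
$(1-1/N)\mu_0+(1/N)\mu_1$, where $\mu_0,\mu_1$ are probability measures and
$\mu_1$ is carried by $[R^{-1},R^{-1/2}]$. Note that $\mu_0\le2\mu$. Draw $w_0$
and $w_1$ independently from $\mu_0$ and $\mu_1$.

Consider a cycle of $b-1$ sites, cut into $NR$ groups of four consecutive sites.
Each group receives a color $j\in\{0,1\}$, and its sites receive the weight
$w_j$. We use two colorings, both independent of $(w_0,w_1)$.
\begin{itemize}
\item[$(+)$] $R$ consecutive groups have color $1$, and the others color $0$.
\item[$(-)$] With probability $1/R$, every $N$-th group has color $1$, and the
others color $0$. Otherwise all groups have the same color, which is $1$ with
conditional probability $1/N$.
\end{itemize}

In case (c), and only there, we also put signs on the weights. In arrangement
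$(+)$ each group gets the signs $(+,+,-,+)$. In arrangement $(-)$ these signs go
to two groups that carry the largest weight present, and all other groups get
$(+,-,-,+)$. The whole cycle is then multiplied by an independent fair sign.

Reading the cycle from a uniformly chosen site gives stationary sequences
$G^\pm(i)$, $i\in\mathbb Z$, of period $b-1$.

{\em Given $(w_0,w_1)$, the pair $(G^\pm(i),G^\pm(i+1))$ has the same law in
both arrangements.} Indeed, in both, the mean number of groups of color $1$ is
$R$, the mean number of junctions from color $0$ to color $1$ is $1$, and so is
the mean number from $1$ to $0$. These numbers determine the mean numbers of
junctions of all four types. In case (c), each group contains exactly two sign
changes and no junction contains one, so the global sign makes the signed pair
laws agree too.

Let $\pi$ be this pair law, averaged over $(w_0,w_1)$. A site has color $1$ with
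probability $1/N$. So the marginal $\bar\mu$ of $\pi$ is $\mu$ in cases (a) and
(b), and the symmetrization of $\mu$ in case (c).

Put $\Sigma(G)=\sum_{i=0}^{b-1}G(i)$, which is the sum over one period plus
$G(0)$, and $\Sigma^\pm=\Sigma(G^\pm)$. In case (c), the sum over one period has
modulus $2R(w_1+(N-1)w_0)$ for $G^+$ and $4\max|G^-|$ for $G^-$. In all cases,
\begin{equation}\label{sums}
3\max|G^\pm|\le|\Sigma^\pm|\le b(w_0+1),\qquad
|\Sigma^+|\ge Rw_1\ge1,\qquad |\Sigma^-|\ge\min(w_0,w_1).
\end{equation}

In cases (a) and (b), $\Sigma^-$ has the law of $bW_{1/b}$ given that the
coloring is constant, and is at most $bw_0+5\sqrt R$ otherwise. In case (c),
$|\Sigma^-|\le5\max(w_0,w_1)$. Also
$E\ln^+w_0\le2E\ln^+W_{1/b}=O(\ln b)$. We obtain
\begin{equation}\label{contr}
\begin{aligned}
&\mbox{(a)}\quad E\ln\Sigma^-\le(1-R^{-1})(1-h)\ln b+O(R^{-1}\ln b),\\
&\mbox{(b)}\quad E(\Sigma^-)^q\le b^{q-\zeta_q}+R^{-1}\big(2b^{q-\zeta_q}+5\sqrt R\big),\\
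&\mbox{(c)}\quad E|\Sigma^-|^q\le5^q\big(2b^{-\zeta_q}+R^{-q/2}\big).
\end{aligned}
\end{equation}
We fix $R$ so large that $E\ln\Sigma^-<0$ in case (a), and $E|\Sigma^-|^q<1$ in
cases (b) and (c).

\subsection{The feedback rule}

We define a Markov chain on $[1,\infty)$ or, in case (c), on $\{|z|\ge1\}$. From
the state $z$, draw $(w_0,w_1,G^+,G^-)$ and an independent $\Theta$ uniform on
$[1,2]$. Set
\begin{equation}\label{rule}
G=\begin{cases}G^-&\mbox{if }|z|\min(w_0,w_1)\ge\Theta,\\
G^+&\mbox{otherwise,}\end{cases}\qquad z'=z\,\Sigma(G).
\end{equation}
By (\ref{sums}), $|z'|\ge1$. The choice depends only on $(z,w_0,w_1,\Theta)$.
Hence {\em the pair law of $G$ is $\pi$, whatever the value of $z$.}

Let us find an invariant law. For $K\ge1$ we have $|z'|\le u|z|+v$, where
\[
u=|\Sigma^-|+|\Sigma^+|\,\mathbf 1_{\{K\min(w_0,w_1)<2\}},\qquad
v=K|\Sigma^+|\ge1 .
\]
As $K\to\infty$, $u$ decreases to $|\Sigma^-|$. By (\ref{sums}) and monotone
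convergence, we can fix $K$ such that $E\ln u<0$ and $E\ln v<\infty$ in case
(a), and $Eu^q<1$ and $Ev^q<\infty$ in the other cases.

Iterating the inequality shows that the modulus of the chain started at $1$ is,
at each time, stochastically smaller than
\[
\bar z=\sum_{j\ge1}u_1\cdots u_{j-1}v_j,
\]
where the $(u_j,v_j)$ are independent copies of $(u,v)$. In case (a), $\bar z$
is finite by the law of large numbers. In cases (b) and (c),
$E\bar z^{\,q}<\infty$ by subadditivity or by Minkowski's inequality.

The chain has the Feller property, because $\Theta$ has no atoms. The time
averages of its laws are tight, and any limit point is therefore invariant. This
invariant law is still dominated by $\bar z$.

We index the stationary chain so that it runs from fine to coarse scales. This
gives a stationary sequence $(Z_k,G_k)$ with
\begin{equation}\label{chain}
Z_{k-1}=Z_k\,\Sigma(G_k),
\end{equation}
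in which, given $(Z_k,G_{k+1},G_{k+2},\dots)$, the sequence $G_k$ is drawn by
rule (\ref{rule}) at $z=Z_k$. In cases (b) and (c), $E|Z_0|^q<\infty$.

\subsection{Existence of the limit process}

Let $f$ be continuous on $[0,1]$ with $f(0)=0$. We denote by $G\otimes f$ the
function on $\mathbb R$ that vanishes at $0$ and whose increment over $[i,i+t]$
is $G(i)f(t)$, for $i\in\mathbb Z$ and $0\le t\le1$. The map
\[
\Phi_Gf(t)=(G\otimes f)(bt)/\Sigma(G)
\]
preserves the set of continuous functions with $f(0)=0$ and $f(1)=1$. By
(\ref{sums}) it contracts the uniform distance on this set by a factor $1/3$,
and it sends the identity function to a function bounded by $b$. Hence
\[
F_k=Z_k\lim_{n\to\infty}\Phi_{G_{k+1}}\cdots\Phi_{G_{k+n}}\,\mathrm{id}
\]
exists and is continuous, with $F_k(1)=Z_k$. It is bounded by a deterministic
multiple of $|Z_k|$, and is non-decreasing in cases (a) and (b). By stationarity
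and (\ref{chain}),
\begin{equation}\label{F}
F_0\law F_1,\qquad F_0(t/b)=(G_1\otimes F_1)(t),\quad 0\le t\le b .
\end{equation}

Let $G^*$ be an independent copy of $G^+$, and let $U$ be independent and
uniform on $[0,1]$. We define
\[
X(t)=(G^*\otimes F_0)(U+t)-(G^*\otimes F_0)(U).
\]
This process is continuous and non-zero, and has stationary increments. It is
non-decreasing in cases (a) and (b), and symmetric in case (c). It has a moment
of order $q$ in cases (b) and (c).

\subsection{Exact scaling for the ratio $1/b$}

The restriction of $X$ to $[0,1]$ is a fixed function $\Psi$ of three
independent objects: the pair $(G^*(0),G^*(1))$, the function $F_0$, and $U$. It
is linear in the pair.

Write $bU=I+U'$, with $I$ uniform on $\{0,\dots,b-1\}$ and $U'$ independent and
uniform on $[0,1]$. By (\ref{F}), the restriction of $X(\cdot/b)$ to $[0,1]$ is
$\Psi(\mathbf g,F_1,U')$, where
\[
\mathbf g=\begin{cases}
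G^*(0)\,\big(G_1(I),G_1(I+1)\big)&\mbox{if }I\le b-2,\\
G_1(0)\,\big(G^*(0),G^*(1)\big)&\mbox{if }I=b-1.
\end{cases}
\]
The second line uses $G_1(b-1)=G_1(0)$, which is the reason for the period
$b-1$.

Condition on $(I,U',Z_1,G_2,G_3,\dots)$, which determines $F_1$. In both lines,
$\mathbf g$ is then the product of a scalar of law $\bar\mu$ and an independent
pair of law $\pi$. Therefore
\begin{equation}\label{disc}
\{X(t/b)\}_{0\le t\le1}\law W_{1/b}\{X(t)\}_{0\le t\le1}.
\end{equation}
In case (c) the sign of the scalar is absorbed by the symmetry of $X$.

\subsection{From one ratio to all ratios}

Let $\ell=\ln b$. Draw $\sigma$ uniformly in $[0,\ell]$ and then $W'$ with the
law of $W_{e^{\sigma-\ell}}$, independently of $X$. Set
\[
\tilde X(t)=W'X(e^{-\sigma}t).
\]
Denote by $P_s$ and $\tilde P_s$ the laws on $[0,1]$ of $X(e^{-s}\cdot)$ and
$\tilde X(e^{-s}\cdot)$. Let $\mathcal W_s$ be the operation, on laws, of
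multiplying by an independent $W_{e^{-s}}$. Then
$\mathcal W_s\mathcal W_{s'}=\mathcal W_{s+s'}$, and (\ref{disc}) gives
$P_{s+\ell}=\mathcal W_\ell P_s$ for $s\ge0$. For $0\le r\le\ell$,
\[
\ell\tilde P_r=\int_r^{\ell+r}\mathcal W_{\ell+r-s}P_s\,ds
=\int_r^{\ell}\mathcal W_{\ell+r-s}P_s\,ds
+\int_0^r\mathcal W_{r-s}\mathcal W_\ell P_s\,ds
=\ell\,\mathcal W_r\tilde P_0 .
\]
Iteration extends this to all $r\ge0$, so $\tilde X$ satisfies (\ref{casc}). It
inherits from $X$ continuity, stationary increments and, where they apply,
monotonicity and the moment of order $q$. Proposition \ref{P} is proved.

\section{Subordination and examples}

Let $\Gamma$ be a continuous, non-zero, $\eta$-self-similar process with
stationary increments. Let $Y$ be an independent measure solution for the factor
$W_\lambda^{1/\eta}$, whose spectrum is $p\mapsto\zeta_{p/\eta}$ and whose
parameter $h$ is $h/\eta$. Conditioning on $Y$ shows that $\Gamma\circ Y$ is a
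solution for $W_\lambda$, and that
\begin{equation}\label{sub}
E|\Gamma(Y(t))|^q=E|\Gamma(1)|^q\,EY(t)^{q\eta},\qquad t\ge0 .
\end{equation}

\subsection{Measures: end of the proof of Theorem \ref{T1}}

The MRM covers the case $(C_q)$. If $\Omega$ is deterministic, $(D_q)$ means
$q<1/h$, and the process $\Gamma_{1/h}$ of section \ref{mono} is the required
solution. Suppose now that $\Omega$ is not deterministic.

In part (a), put $\alpha_0=1/h\in[0,1)$. If $h$ is finite, then
$\zeta_p<hp\le1$ for $0<p\le\alpha_0$. In part (b), put
$\alpha_0=q/\zeta_q\in(q,1)$. Then $\zeta_p<1$ on $[0,q]$ by $(D_q)$, and
$\zeta_p<p\zeta_q/q\le1$ on $(q,\alpha_0]$ by strict concavity.

In both cases $\zeta<1$ on $[0,\alpha_0]$. By upper semicontinuity, $\zeta<1$ on
$[0,\alpha]$ for some $\alpha\in(\alpha_0,1)$. So the factor $W_\lambda^\alpha$
satisfies $(D_1)$.

In part (a), $\alpha h>1$, and Proposition \ref{P}(a) gives a measure solution
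$Y$ for $W_\lambda^\alpha$. In part (b), $q/\alpha<\zeta_q<1$, and Proposition
\ref{P}(b) gives one with a moment of order $q/\alpha$. Since $q<\alpha$, we can
then take $\Gamma_\alpha$ with a moment of order $q$. By (\ref{sub}),
$\Gamma_\alpha\circ Y$ is the required measure solution.

\subsection{Processes: end of the proofs of Theorems \ref{T2} and \ref{T3}}

We now take for $\Gamma$ an fBm of index $\eta$. If $h>0$, choose
$\eta<\min(1,h)$. Theorem \ref{T1}(a) provides $Y$, which proves Theorem
\ref{T2}(a).

If moreover $\psi(p)<\infty$ for some $p>0$, take for $Y$ the mixing solution of
section III. Then $Y(u)\to\infty$ almost surely, and the fBm has mixing
increments. The argument of section \ref{mix}, with $(Y,\Gamma)$ in place of
$(B,A)$, shows that $\Gamma\circ Y$ has mixing increments. With (\ref{sub}),
this proves Theorem \ref{T3}.

Finally, suppose that $\zeta_q>0$ and that $(D_q)$ holds. For $q\ge1$ the
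solution is given by Proposition \ref{P}(c). For $q<1$ choose
$\eta<\min(1,\zeta_q/q)$. Theorem \ref{T1}(b) provides $Y$ with a moment of
order $q\eta$, and (\ref{sub}) completes the proof of Theorem \ref{T2}(b).

\subsection{Examples}

\begin{itemize}
\item {\em Log-normal measures:} $\zeta_q=hq-\gamma^2q^2/2$.
The MRM occupy the arc $h=1+\gamma^2/2$, $\gamma^2<2$. Critical chaos and stable
subordination extend it to the region $h\ge h_c$, where $h_c=1+\gamma^2/2$ for
$\gamma^2\le2$ and $h_c=\sqrt2\,\gamma$ for $\gamma^2\ge2$. Those measures are
atomic off the closed arc. We obtain a mixing measure without atoms for every
$h>1$ and every $\gamma$. For $1<h<h_c$, a moment of order $q$ can be achieved
exactly when $q<2(h-1)/\gamma^2$.

\item {\em Log-normal velocity:} $\zeta_q=q/3-\gamma^2q(q-3)/18$, with
$0<\gamma^2<2$. The MRW has moments only for $q<6/\gamma^2$. By Theorem
\ref{T2}, the optimal bound is $q<3+6/\gamma^2$. So, for signed processes, exact
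scaling does not force the moments to diverge when $\zeta_q$ falls back to $1$.

\item {\em Saturating log-Poisson law:} $\zeta_q=c(1-\delta^q)$, with
$0<\delta<1$ and $0<c\le1$. This spectrum never reaches $1$, so it is not that
of an MRM or an MRW. Yet for every $q$ there is a solution with a moment of
order $q$. A measure solution exists exactly when $c\ln(1/\delta)>1$.

\item {\em Symmetric log-stable law:} $\Omega(s)+ms$ is symmetric stable, with
index in $(1,2)$. Here $\psi(q)=\infty$ for all $q\ne0$, so the MRM cannot be
normalized. A measure solution exists exactly when $m>0$.
\end{itemize}

\section{Connected approaches}

\subsection{Multiplicative chaos and other scaling equations}

The measure $A$ of section III is the log-infinitely divisible form of the
atomic chaos of Ref.~\cite{BJRV}. The theorem of Durrett and Liggett \cite{DL}
assumes that the sub-cascades in distinct cells are independent. The uniqueness
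theorems of Refs.~\cite{ARV,RSV} concern the star equation, which factorizes the
measure on the whole line, and they assume a moment of order greater than one.
Eq.~(\ref{casc}) involves one window at a time, which explains why it has more
solutions. The change of measure in section II is the size-biasing of Kahane and
Peyri\`ere \cite{KP}.

Grahovac \cite{Gra}, after Veneziano \cite{Ven}, associated a multifractal
process with every L\'evy process. There the random factor may depend on $t$,
and the increments are in general not stationary.

\subsection{Self-similar processes and random sceneries}

For deterministic $W_\lambda$, the threshold $h>1$ is due to Vervaat \cite{Ver},
who also used affine-invariant point processes and the composition of
independent processes. Integrating local times against a stable noise is the
construction of Kesten and Spitzer \cite{KS}, extended to fBm in
Ref.~\cite{CS}. The path of Lemma \ref{L1} is a sum of pulses in the spirit of
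Ref.~\cite{CM}, with a Mat\'ern hard-core thinning, and its local times are
obtained by the usual second moment method \cite{GH}. Subordinating an fBm to a
multifractal measure is an idea of Mandelbrot, used in Ref.~\cite{MB}. Averaging
over a random phase and the Krylov--Bogoliubov argument of section IV are
standard devices.

\section{Conclusion and prospects}

Exact stochastic scale invariance and stationarity restrict the scaling law only
through its logarithmic mean: one needs $h>0$ for a process and, apart from the
trivial case, $h>1$ for a measure. Among measures without atoms and with a
finite mean, the MRM already realize every possible law and every possible
moment. The other measures, and the signed processes, realize many more. Muzy
and Bacry \cite{MB} asked whether every process with exactly scaling moments
belongs to their framework. The saturating log-Poisson example shows that this
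is not so.

The existence result extends to $\mathbb R^d$. If $E\Omega(1)<0$, the product of
$d$ independent measure solutions for the L\'evy process $\Omega(s/d)$ is
stationary and has the scaling factor $\lambda^de^{\Omega(\ln1/\lambda)}$.

Three questions remain open. First, the solutions of section IV have no
preferred scale ratio in law, but each realization carries a grid and has
periodic increments. We do not know whether mixing solutions can reach the
optimal moments. Second, our solution depends on the prescribed order $q$, and
we have not shown that one solution can have all admissible moments at once.
Third, we have not treated the case where both tails of $\Omega(1)$ are
non-integrable, so that $h$ is undefined.

\appendix
\section{A self-similar process with a deterministic H\"older bound}

We prove Lemma \ref{L1}. Take a Poisson process of points $(s,l)$ in the upper
half-plane, with intensity $ds\,dl/l^2$. Keep a point $(s,l)$ if there is no
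other point $(s',l')$ with $|s'-s|\le2l$ and $l/2\le l'\le2l$. Give the kept
points independent marks $\varepsilon_i$, uniform on $[-1,1]$. With
$g(x)=\max(1-|x|,0)$, set
\[
B_1(t)=\sum_i\varepsilon_i\,l_i^H
\Big[g\Big(\frac{t-s_i}{l_i}\Big)-g\Big(\frac{-s_i}{l_i}\Big)\Big].
\]
Kept pulses in the same octave $2^j\le l<2^{j+1}$ have disjoint supports. So
each octave contributes at most two terms to $B_1(t)-B_1(t')$, each of modulus
at most $2^{(j+1)H}\min(1,2^{-j}|t-t'|)$. Summing over $j\in\mathbb Z$ gives
absolute convergence and a deterministic bound of order $|t-t'|^H$.

The intensity and the thinning rule are invariant under translations and
dilations. Hence $B_1$ is $H$-self-similar with stationary increments. These
increments are a translation-equivariant function of a marked Poisson process,
so they are mixing. The same properties hold for the sum $B$ of $m$ independent
copies of $B_1$, which proves (a).

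We choose $m$ so that $B(1)$ has a bounded density. For $j\ge1$, let
$\mathcal E_j$ be the event that some kept point has
$8^{-j}\le l\le2\cdot8^{-j}$ and $|s-1|\le l/2$. These events depend on disjoint
bands of scales, so they are independent. By invariance they have the same
probability $c_0>0$. On $\mathcal E_j$, some mark enters $B_1(1)$ with a
coefficient at least $8^{-jH}/2$. If $\mathcal E_j$ occurs in one of the $m$
copies, the density of $B(1)$ given the points is therefore at most $8^{jH}$.
Using the first such $j$, we bound the density of $B(1)$ by
\[
\kappa=\sum_{j\ge1}8^{jH}(1-c_0)^{m(j-1)},
\]
which is finite for large $m$. In particular $B(1)\ne0$ almost surely, and
\[
P(|B(t)-B(t')|\le\delta)\le2\kappa\delta\,|t-t'|^{-H}.
\]

Let $\nu_I$ be the image under $B$ of Lebesgue measure on a bounded interval
$I$, and let $\phi_\delta(y)=\nu_I([y,y+\delta])/\delta$. Then
\[
E\|\phi_\delta\|_2^2\le\frac1\delta\iint_{I^2}P(|B(t)-B(t')|\le\delta)\,dt\,dt'
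\le\kappa'|I|^{2-H},
\]
with $\kappa'$ independent of $I$ and $\delta$. By Fatou's lemma and weak
compactness in $L^2$, $\nu_I$ almost surely has a density, whose squared $L^2$
norm has mean at most $\kappa'|I|^{2-H}$.

Disintegrating Lebesgue measure along $B$ now gives a kernel $L(y,dt)$ that
satisfies the identity in (b), and $L(\cdot,I)$ is the density of $\nu_I$.
Summing over the dyadic intervals $I$ of generation $n$ in $[0,1]$, we get
\[
E\int\sum_IL(y,I)^2\,dy\le\kappa'2^{-n(1-H)}\longrightarrow0 .
\]
The same holds in every unit interval. So $L(y,\cdot)$ has no atom for almost
every $y$, and we set it to zero for the other values of $y$.

\section{Choice of the scale ratio}

We prove Lemma \ref{L2}. Let $\xi=-\ln W_{1/e}$, whose mean is $h$. Its rate
function is
\[
J(a)=\sup_{p\in\mathbb R}(\zeta_p-pa)\ge0,
\]
and convex duality gives $\zeta_p=\inf_a(pa+J(a))$. We use Cram\'er's theorem on
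$\mathbb R$, which needs no moment assumption (Ref.~\cite{DZ}, Theorem 2.2.3).
It states that the mean of $n$ independent copies of $\xi$ lies in a set
$\mathcal O$ with probability at least $e^{-n\inf_{\mathcal O}J-o(n)}$ if
$\mathcal O$ is open, and at most $e^{-n\inf_{\mathcal O}J+o(n)}$ if
$\mathcal O$ is closed.

We first show that $f(a)=a+J(a)$ is smaller than $1$ for some $a>0$. Suppose
not. Since $\zeta_1<1$, there is $a_1\le0$ with $f(a_1)<1$. Since $h>0$, $\xi$
lies with positive probability in some compact interval of $(0,\infty)$. The
upper bound then gives $a_2>0$ with $f(a_2)<\infty$. Convexity on $[0,a_2]$
forces $f(0)\ge1$, so $a_1<0$.

Thus $J$ is finite near $0$ and has a subgradient $-p$ there. This gives
$\zeta_p=J(0)\ge1$. We have $p>0$, because $\zeta\le0$ on $(-\infty,0]$. We have
$p<1$, because
\[
1>f(a_1)\ge1+(1-p)a_1 .
\]
This contradicts $(D_1)$.

Fix $a>0$ with $f(a)<1$, and then $r$ with $a<r<\min(2a,1-J(a))$. Let
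$R\to\infty$, with $N=\lceil R^{(1-r)/r}\rceil$ and $b=4NR+1$. Then
$\ln R/\ln b\to r$ and $\ln N/\ln b\to1-r$. The event in Lemma \ref{L2} says
that $-\ln W_{1/b}/\ln b$ lies in an interval that tends to $[r/2,r]$, and $a$
is interior to this interval. Moreover $-\ln W_{1/b}$ is the sum of
$\lfloor\ln b\rfloor$ independent copies of $\xi$ and of an independent
remainder, which is tight as $b\to\infty$. By the lower bound, the event has
probability at least $b^{-J(a)-o(1)}$. Since $J(a)<1-r$, this exceeds $1/N$ for
large $R$.

\end{document}
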